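# Interaction-screened phase separation in trapped spin-orbit-coupled Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit coupling displaces the two components of a trapped miscible Bose-Einstein condensate in opposite directions, an effect previously attributed to single-particle physics. We prove that the spin-dependent interaction screens this displacement, and we obtain the screening in closed form for Gross-Pitaevskii ground states in a weak trap. The formula is asymptotically exact for anisotropic coupling, and for Rashba coupling with an arbitrarily weak linear coupling. It is nonmonotonic in the coupling strength, with a maximum of the order of the spin healing length. For pure Rashba coupling we prove that every ground state breaks rotational symmetry, with a displacement between one half of the screened value and that value.

## I. Introduction

The components of a binary Bose-Einstein condensate (BEC) normally separate only when their mutual repulsion dominates [1]. Synthetic spin-orbit coupling, available in one [2] and two [3] dimensions, provides another route. Numerical ground states of a trapped Rashba gas show oppositely displaced components even for miscible interactions [4,5], and a variational study found a similar displacement for spin 1 [6].

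Gui, Zhang, Su, Lyu, and Zhang [7] traced the effect to the momentum dependence of the relative phase in the lower band. A narrow packet of lower-band states has its components displaced by $\pm1/(2\lambda)$ for Rashba strength $\lambda$, and by $\pm\lambda_1/(2\lambda_2^2)$ for anisotropic strengths $\lambda_1<\lambda_2$. They concluded that the separation is purely a single-particle effect. Their derivation assumes the form of the packet. Interactions were treated numerically and with a Gaussian ansatz, and the predicted values were reached only when the coupling dominates.

Other works contain ingredients of an interacting theory. Xu and Han derived hydrodynamic equations for the Rashba gas [8]. Aftalion and Mason obtained a Thomas-Fermi spin energy containing the stiffness $\lambda^2+g_sn$ that appears below, with $n$ the density and $g_s$ the spin-dependent interaction, but treated the out-of-plane spin as negligible [9]. A similar local susceptibility controls the response of a coherently coupled mixture to displaced traps [10]. Rigorous ground-state limits are known for one-dimensional Raman coupling [11]. To our knowledge, neither the interacting displacement nor its presence in the true Rashba ground state has been established.

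In this paper we work with exact minimizers of the Gross-Pitaevskii (GP) energy and use no ansatz. In a weak trap the single-particle displacement is replaced by

$$
d_*=\frac{\lambda_1}{2\Delta}\,Z\!\left(\frac{g_sn_0}{\Delta}\right),\qquad Z(\eta)=\frac{2}{\eta^2}\big[(1+\eta)\ln(1+\eta)-\eta\big]. \tag{1}
$$

Here $n_0$ is the central density, $\Delta=\lambda_2^2+\Omega$, and $\Omega$ is a linear coupling between the components. The values of Ref. [7] correspond to $Z(0)=1$. For every miscible gas $Z<1$, and $Z\to0$ when the spin-dependent interaction dominates.

Section II derives the local law behind Eq. (1). Section III treats pure Rashba coupling, where the displacement is determined within a factor of two. Sections IV and V prove Eq. (1) for anisotropic coupling and in the presence of a linear coupling. Section VI concludes.

## II. Interaction-screened phase separation

We use the dimensionless units of Ref. [7]. The single-particle Hamiltonian is

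$$
H=\frac{p_x^2+p_y^2}{2}+\lambda_1p_x\sigma_y-\lambda_2p_y\sigma_x+\Omega\sigma_x, \tag{2}
$$

with $\lambda_1,\lambda_2,\Omega\ge0$ and

$$
\Delta=\lambda_2^2+\Omega>0,\qquad \lambda_1^2\le\Delta. \tag{3}
$$

At $\Omega=0$ the last condition is no restriction, because a quarter turn of space and spin about the $z$ axis exchanges $\lambda_1$ and $\lambda_2$. A ground state is a global minimizer, at $\int|\Psi|^2=1$, of

$$
\int\Big[\Psi^\dagger\Big(H+\frac{\omega^2r^2}{2}\Big)\Psi+\frac g2\big(|\Psi_1|^4+|\Psi_2|^4\big)+g_{12}|\Psi_1|^2|\Psi_2|^2\Big]d^2r. \tag{4}
$$

The interactions are miscible: $g_n=(g+g_{12})/2>0$ and $g_s=(g-g_{12})/2>0$. By standard arguments, ground states exist, are smooth, and decay rapidly together with their derivatives. We measure the separation by the spin dipole

$$
\mathbf d=\int\mathbf r\,\big(|\Psi_1|^2-|\Psi_2|^2\big)\,d^2r. \tag{5}
$$

The Thomas-Fermi chemical potential, central density and radius are $\mu_0=\omega\sqrt{g_n/\pi}$, $n_0=\mu_0/g_n$ and $R=\sqrt{2\mu_0}/\omega$. The weak-trap limit is $\varepsilon=1/R\to0$ with $\mu_0$, $\gamma=g_sn_0$ and the couplings fixed. It describes a growing cloud at fixed central density. The ratio $\eta=\gamma/\Delta$ is arbitrary.

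Write $\Psi(\mathbf r)=\sqrt{n_0}\,\psi(\mathbf r/R)$, and use the rescaled coordinate from now on. Then $\mathbf p=-i\varepsilon\nabla$ and $\int|\psi|^2=\pi/2$. Define

$$
n=|\psi|^2,\quad S_j=\psi^\dagger\sigma_j\psi,\quad \mathbf S=(S_x,S_y),\quad \rho=(1-r^2)_+,\quad t=(r^2-1)_+ ,
$$

so that $\mathbf d=(2/\pi\varepsilon)\int\mathbf rS_z$. We shift the Hamiltonian to

$$
K=H+\frac{\lambda_2^2}{2}+\Omega=\Delta+T+\Sigma,\qquad T=\frac{p^2-\lambda_2^2}{2},\qquad \Sigma=\lambda_1p_x\sigma_y+(\Omega-\lambda_2p_y)\sigma_x. \tag{6}
$$

At momentum $\mathbf k$ the matrix $K$ has nonnegative trace and

$$
\det K=T^2+\Omega(k_y+\lambda_2)^2+(\Delta-\lambda_1^2)k_x^2\ \ge\ T^2. \tag{7}
$$

Hence $K\ge0$. Up to an additive constant and a factor $2/\pi$, the energy is a sum of nonnegative terms,

$$
W=\langle\psi,K\psi\rangle+\int\Big[\frac{\mu_0}{2}(n-\rho)^2+\mu_0tn+\frac\gamma2S_z^2\Big]. \tag{8}
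$$

The GP equation reads

$$
K\psi=-(U+\gamma S_z\sigma_z)\psi,\qquad U=\mu_0(n-\rho+t)+\mu_0-\mu. \tag{9}
$$

Multiplying by $\psi^\dagger\sigma_z$ and taking the real part gives the exact identity

$$
(\Delta+\gamma n)S_z-\frac\varepsilon2\big(\lambda_1\partial_xS_x+\lambda_2\partial_yS_y\big)=-US_z-\operatorname{Re}\,\psi^\dagger\sigma_zT\psi. \tag{10}
$$

The left side displays the mechanism. A gradient of the in-plane spin density acts as a field along $z$. It is resisted both by the band splitting $\Delta$ and by the interaction $\gamma n$. We shall show that the right side is negligible.

Set

$$
L=\ln(1/\varepsilon),\qquad \delta=\varepsilon\sqrt L,\qquad F(\rho)=\gamma^{-1}\ln(1+\gamma\rho/\Delta).
$$

Let $B_s$ be the disk $r<s$, and $B=B_1$. The $L^2$ norm is $\|\cdot\|$, and $\|f\|_{\rm Lip}=\sup|f|+\sup|\nabla f|$. Throughout, $\varepsilon$ is small. Constants $C$ are independent of $\varepsilon$ and of the choice of ground state, and are locally uniform in the other parameters.

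**Theorem 1.** Let $\mathbf m$ be a bounded vector field such that $\mathbf M=(\lambda_1m_x,\lambda_2m_y)$ is divergence-free in $B$. For a ground state, put $\mathcal X=\varepsilon L+\int|\mathbf S-\rho\mathbf m|$. Then for every bounded Lipschitz function $f$,

$$
\Big|\frac1\varepsilon\int fS_z+\frac12\int F(\rho)\,\mathbf M\cdot\nabla f\Big|\le C\|f\|_{\rm Lip}\,\mathcal X, \tag{11}
$$

and

$$
\Big|\mathbf d+\frac1\pi\int F(\rho)\,\mathbf M\Big|\le C\mathcal X. \tag{12}
$$

For the uniform texture $\mathbf m=-\mathbf e_x$, Eq. (11) says that $S_z\simeq-\varepsilon\lambda_1\partial_x\rho/[2(\Delta+\gamma\rho)]$ in the weak sense. The corresponding dipole points along $\mathbf e_x$ and has length

$$
\frac{\lambda_1}{\pi}\int F(\rho)=\lambda_1\int_0^1\frac{(1-s)\,ds}{\Delta+\gamma s}=d_*, \tag{13}
$$

which is Eq. (1). The later sections determine the texture. The proof of Theorem 1 uses the following bounds.

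**Lemma.** Every ground state satisfies

$$
W\le C\delta^2,\qquad|\psi|\le C,\qquad\|K\psi\|\le C\delta,\qquad\int|US_z|\le C\delta^2, \tag{14}
$$

and $|\nabla^j\psi|\le C_j\varepsilon^{-j}$ in $B$. If $\lambda_1=\lambda_2=\lambda$ and $\Omega=0$, then

$$
W\le\frac\pi6\,\varepsilon^2L+C\varepsilon^2. \tag{15}
$$

*Proof.* We smooth the Thomas-Fermi profile over the usual edge layer [12]. Let $\phi=\Theta(\rho/\varepsilon^{2/3})\sqrt\rho$, where $\Theta$ is a smooth step from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. Direct integration gives

$$
\|\nabla\phi\|^2=\frac{2\pi}3L+O(1),\qquad \|\nabla^2\phi\|^2=O(\varepsilon^{-4/3}),\qquad\int|\nabla\phi|^4=O(\varepsilon^{-2/3}),\qquad\|\phi^2-\rho\|^2=O(\varepsilon^2).
$$

Let $\chi_\pm=(1,\pm1)^T/\sqrt2$. The trial state $\psi_0=\phi\,e^{-i\lambda_2y/\varepsilon}\chi_-$ has $S_z=0$ and $\langle\psi_0,K\psi_0\rangle=\varepsilon^2\|\nabla\phi\|^2/2$. Normalizing it requires a factor $1+O(\varepsilon^{4/3})$, which changes $W$ by $o(\varepsilon^2)$. Thus $W\le C\delta^2$.

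For Rashba coupling, $K=(D+\lambda)^2/2$ with $D=p_x\sigma_y-p_y\sigma_x$ and $D^2=p^2$. The improved trial state $\psi=(\lambda-D)\psi_0/(2\lambda)$ has

$$
n=\phi^2+\frac{\varepsilon^2|\nabla\phi|^2}{4\lambda^2},\qquad S_z=-\frac\varepsilon\lambda\phi\,\partial_x\phi,\qquad(D+\lambda)\psi=e^{-i\lambda y/\varepsilon}\Big(p_y\phi-\frac{p^2\phi}{2\lambda}\Big)\chi_- .
$$

After the same normalization, $W=\varepsilon^2\|\partial_y\phi\|^2/2+O(\varepsilon^2)$. Since $\phi$ is radial, this proves Eq. (15).

Now let $\psi$ be a ground state. Each term of Eq. (8) is $O(\delta^2)$. Because $t\ge r$ for $r\ge2$, we also have $\int(|n-\rho|+|S_z|)\le C\delta$. Pairing Eq. (9) with $\psi$ gives $|\mu-\mu_0|\le C\delta$. These bounds and $|S_z|\le n$ give $\int|US_z|\le C\delta^2$.

Next write $K=\frac12(\mathbf p+\mathbf A)^2-\frac12\lambda_1^2+\Omega(1+\sigma_x)$ with $\mathbf A=(\lambda_1\sigma_y,-\lambda_2\sigma_x)$. Multiply Eq. (9) by $\psi^\dagger$, take the real part, and drop nonnegative terms. This gives

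$$
\frac{\varepsilon^2}4\nabla^2n\ge\mu_0(r^2+n-b)\,n,\qquad b=\frac{\mu+\lambda_1^2/2}{\mu_0}. \tag{16}
$$

Evaluating at the maximum of $n$ shows that $n\le b\le C$. Interior elliptic estimates in the variable $\mathbf r/\varepsilon$ then bound the derivatives of $\psi$.

Finally, integrate Eq. (16) against $(r^2-b)_+^2$, whose Laplacian is at most $16r^2$. The result is $\int(r^2-b)_+^3n\le C\varepsilon^2$. Since $t^2\le Ct+C(r^2-b)_+^3$, we get $\int t^2n\le C\delta^2$. Therefore $\|K\psi\|^2\le2\int n(U^2+\gamma^2S_z^2)\le C\delta^2$. ∎

These estimates also show that the centers of mass of the two components differ by $2\mathbf d+o(1)$.

*Proof of Theorem 1.* Put $v=T\psi$ and $w=(\Sigma+\Delta)\psi=K\psi-v$. Let $\kappa\ge0$ be the lower eigenvalue of $K$ at momentum $\mathbf k$. Equation (7) gives $T^2\le2(\Delta+T)\kappa$, hence $T^2\le4\Delta\kappa+4\kappa^2$. Therefore

$$
\|v\|^2\le4\Delta\langle\psi,K\psi\rangle+4\|K\psi\|^2 .
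$$

For large $k$, the matrix $k(\Sigma+\Delta)$ is bounded by $C|T|$, so $\|\mathbf pw\|\le C(\|w\|+\|v\|)$. With the Lemma we obtain

$$
\|v\|+\|w\|+\|\mathbf pw\|\le C\delta,\qquad\|\mathbf p\psi\|\le C. \tag{17}
$$

The last term of Eq. (10), integrated against $f$, is $\mathcal R=\operatorname{Re}\langle f\sigma_z\psi,v\rangle$. It appears to be of first order in $\delta$, but it is of second order. Because $\Sigma$ anticommutes with $\sigma_z$,

$$
2\Delta\sigma_z\psi=\sigma_zw+(\Sigma+\Delta)\sigma_z\psi .
$$

Insert this in $\mathcal R$, move $\Sigma+\Delta$ to the other side, and use $(\Sigma+\Delta)v=Tw$. Green's identity then yields

$$
2\Delta\mathcal R=2\operatorname{Re}\langle f\sigma_zw,v\rangle-\operatorname{Re}\langle[\Sigma,f]\sigma_z\psi,v\rangle+\frac{\varepsilon^2}2\operatorname{Re}\int\nabla f\cdot\big(\psi^\dagger\sigma_z\nabla w-\nabla\psi^\dagger\sigma_zw\big). \tag{18}
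$$

The commutator $[\Sigma,f]$ is a matrix of size $O(\varepsilon|\nabla f|)$. Equation (17) therefore gives $|\mathcal R|\le C\|f\|_{\rm Lip}\delta^2$.

We also have $\int|US_z|\le C\delta^2$ and $\int|(n-\rho)S_z|\le C\delta^2$. Equation (10) thus becomes

$$
\Big|\int f(\Delta+\gamma\rho)S_z+\frac\varepsilon2\int\big(\lambda_1S_x\partial_xf+\lambda_2S_y\partial_yf\big)\Big|\le C\|f\|_{\rm Lip}\,\varepsilon^2L. \tag{19}
$$

Apply this to $f/(\Delta+\gamma\rho)$ and replace $\mathbf S$ by $\rho\mathbf m$. Since $\nabla\cdot\mathbf M=0$ and $\rho$ vanishes on $\partial B$,

$$
\int\rho\,\mathbf M\cdot\nabla\frac f{\Delta+\gamma\rho}=-\int f\,\mathbf M\cdot\nabla F(\rho)=\int F(\rho)\,\mathbf M\cdot\nabla f.
$$

This proves Eq. (11). For Eq. (12), take $f=x$ or $f=y$, cut off between $r=2$ and $r=3$. The omitted tail is at most $\varepsilon^{-1}\int tn\le C\varepsilon L$. ∎

## III. Screened phase separation in Rashba-coupled BECs

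Let $\lambda_1=\lambda_2=\lambda$ and $\Omega=0$. The band minimum is now a ring, so the condensate momentum can turn from place to place at little cost [13]. A rotationally symmetric state, such as a centered half-quantum vortex, would have $\mathbf d=0$. The next theorem excludes this possibility.

**Theorem 2.** For every $\lambda>0$, all miscible interactions, and any choice of ground states,

$$
\frac{d_*}2\le\liminf_{\varepsilon\to0}|\mathbf d|\le\limsup_{\varepsilon\to0}|\mathbf d|\le d_*,\qquad d_*=\frac{Z(\gamma/\lambda^2)}{2\lambda}<\frac1{2\lambda}. \tag{20}
$$

In a sufficiently weak trap, every ground state is therefore phase separated and breaks rotational symmetry. Its displacement is strictly smaller than the single-particle value.

We use one external result, on the Aviles-Giga energy. Suppose that functions $u_\varepsilon\in H^2(B_s)$ satisfy

$$
\varepsilon\|\operatorname{Hess}u_\varepsilon\|^2+\varepsilon^{-1}\big\|1-|\nabla u_\varepsilon|^2\big\|^2\to0 .
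$$

Then along a subsequence $\nabla u_\varepsilon\to\nabla u_0$ in $L^2$, with $|\nabla u_0|=1$ almost everywhere [14,15]. Moreover, either $\nabla u_0$ is locally Lipschitz, or it equals $\pm(\mathbf r-\mathbf a)/|\mathbf r-\mathbf a|$ throughout the disk for some $\mathbf a\in B_s$. This classification is due to Jabin, Otto, and Perthame [16]; see also Ref. [17].

*Proof of Theorem 2.* We write $O(\varepsilon^{1-})$ for a quantity that is $O(\varepsilon^{1-\alpha})$ for every $\alpha>0$. We also write $(a_x,a_y)^\perp=(-a_y,a_x)$.

**Step 1: the texture is nearly of unit length and divergence-free.** Let $\xi=(D+\lambda)\psi$, so that $\|\xi\|^2\le2W$. Direct calculation gives

$$
\varepsilon\nabla\cdot\mathbf S=2\lambda S_z-2\operatorname{Re}\psi^\dagger\sigma_z\xi,\qquad\varepsilon\operatorname{curl}\mathbf S=-2\operatorname{Im}\psi^\dagger\xi. \tag{21}
$$

Hence $\|\nabla\mathbf S\|^2=\|\nabla\cdot\mathbf S\|^2+\|\operatorname{curl}\mathbf S\|^2\le CL$.

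Fix $s<1$ and work on $B_s$, allowing constants to depend on $s$. The field $\mathbf m_\varepsilon=\mathbf S/\rho$ is bounded. Since $|\mathbf S|^2=n^2-S_z^2$, it satisfies

$$
\|\nabla\mathbf m_\varepsilon\|\le C\sqrt L,\qquad\big\|1-|\mathbf m_\varepsilon|^2\big\|\le C\delta .
$$

The second component of $\xi$ is $\xi_2=\varepsilon(\partial_x+i\partial_y)\psi_1+\lambda\psi_2$. Multiply it by $\bar\psi_1$, and set $n_1=|\psi_1|^2$ and $\mathbf J=\operatorname{Im}\bar\psi_1\nabla\psi_1$. This gives

$$
\frac\lambda2\mathbf S=-\varepsilon\mathbf J^\perp-\frac\varepsilon2\nabla n_1+\big(\operatorname{Re}\bar\psi_1\xi_2,\ \operatorname{Im}\bar\psi_1\xi_2\big). \tag{22}
$$

The function $n_1-\rho/2$ has $L^2$ norm $O(\delta)$, and its derivatives of order $j$ are $O(\varepsilon^{-j})$. Gagliardo-Nirenberg interpolation gives $\|\varepsilon\nabla n_1\|\le C_j\delta^{1-1/j}$ for every $j$. Thus the last two terms of Eq. (22) are $O(\varepsilon^{1-})$ in $L^2$.

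We now truncate the current, as is customary in Ginzburg-Landau theory [18]. Let $c=\frac14\min_{B_s}\rho$ and $\theta(n_1)=1/\max(n_1,c)$. Since $\|\theta-2/\rho\|\le C\delta$, Eq. (22) implies

$$
\big\|\lambda\mathbf m_\varepsilon+\varepsilon\theta\mathbf J^\perp\big\|=O(\varepsilon^{1-}).
$$

Furthermore,

$$
-\nabla\cdot(\theta\mathbf J^\perp)=\operatorname{curl}(\theta\mathbf J)=(\theta+n_1\theta')\operatorname{curl}\mathbf J .
$$

This expression vanishes where $n_1>c$. The remaining set has area $O(\delta^2)$, and there the expression is $O(\varepsilon^{-2})$. Consequently $\|\varepsilon\operatorname{curl}(\theta\mathbf J)\|_{L^p}\le C\varepsilon^{-1}\delta^{2/p}$. In two dimensions $L^p\subset H^{-1}$ for every $p>1$. Taking $p$ close to $1$ gives

$$
\|\nabla\cdot\mathbf m_\varepsilon\|_{H^{-1}(B_s)}=O(\varepsilon^{1-}).
$$

**Step 2: the limiting texture.** Solve $\nabla^2\zeta=\nabla\cdot\mathbf m_\varepsilon$ with $\zeta=0$ on $\partial B_s$, and write $\mathbf m_\varepsilon=\nabla\zeta+\nabla^\perp u$. Then $\|\nabla\zeta\|=O(\varepsilon^{1-})$ and $\|\zeta\|_{H^2}\le C\sqrt L$. Ladyzhenskaya's inequality gives $\|\nabla\zeta\|_{L^4}^2=O(\varepsilon^{1-})$. It follows that

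$$
\|\operatorname{Hess}u\|\le C\sqrt L,\qquad\big\|1-|\nabla u|^2\big\|=O(\varepsilon^{1-}),\qquad\nabla^2u=\operatorname{curl}\mathbf m_\varepsilon. \tag{23}
$$

The Aviles-Giga energy of $u$ therefore tends to zero. Let $s\uparrow1$ and take a diagonal subsequence. We obtain $\mathbf S\to\rho\nabla^\perp u_0$ in $L^1(\mathbb R^2)$, where $\nabla u_0$ is either locally Lipschitz in $B$ or a vortex centered at some $\mathbf a\in B$. Theorem 1 gives

$$
\mathbf d\to-\frac\lambda\pi\int F(\rho)\,\nabla^\perp u_0. \tag{24}
$$

Since $|\nabla u_0|=1$, this proves the upper bound in Eq. (20).

**Step 3: a vortex must satisfy $|\mathbf a|^2\ge1/3$.** Take a small disk $A$ of radius $r_0$ about $\mathbf a$, with closure in some $B_s$. The sign of $u$ plays no role, so assume $u_0=|\mathbf r-\mathbf a|$. Normalize $u$ so that its minimum over $\bar A$ is zero, attained at $\mathbf r_\varepsilon$. Since $\nabla u$ is bounded in $L^4$, we have $u\to u_0$ uniformly on $A$, and $\mathbf r_\varepsilon\to\mathbf a$.

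Fix $\alpha\in(0,1)$ and let $\ell=\varepsilon^{1-\alpha}$. By Eq. (23), the function $P=(|\nabla u|-1)_+$ satisfies $\|P\|+\|P\|_{L^4}^2=O(\varepsilon^{1-})$. The mean of $u$ on a circle of radius $\varrho\le r_0/4$ about $\mathbf r_\varepsilon$ is at most

$$
\varrho+\frac1{2\pi}\int_A\frac{P}{|\mathbf r-\mathbf r_\varepsilon|}\le\varrho+C\varepsilon^{1/2}\|P\|_{L^4}+C\sqrt L\,\|P\|\le\varrho+\ell .
$$

Here we split the integral at distance $\varepsilon$ from $\mathbf r_\varepsilon$ and used Hölder's inequality. Jensen's inequality on each circle now gives

$$
I:=\int_{A\cap\{u<r_0/2\}}\frac{d^2r}{(u+\ell)^2}\ge\int_0^{r_0/4}\frac{2\pi\varrho\,d\varrho}{(\varrho+2\ell)^2}\ge2\pi(1-\alpha)L-C. \tag{25}
$$

The function $\Phi=[(u+\ell)^{-1}-(r_0/2+\ell)^{-1}]_+$ has compact support in $A$. It obeys $\|\Phi\|^2\le I$ and $\|\Phi^2\|\le\sqrt I/\ell$. Integration by parts and Eq. (23) give

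$$
\int_A\Phi\,\nabla^2u=\int_{A\cap\{u<r_0/2\}}\frac{|\nabla u|^2}{(u+\ell)^2}=I+o(\sqrt I).
$$

By Eq. (21), $|\operatorname{curl}\mathbf S|\le2\sqrt n\,|\xi|/\varepsilon$. With Eq. (15), every real function $\tau$ therefore satisfies

$$
\int\big(2\tau\operatorname{curl}\mathbf S-n\tau^2\big)\le\frac{4\|\xi\|^2}{\varepsilon^2}\le\frac{4\pi}3L+C. \tag{26}
$$

Choose $\tau=\rho_A\Phi/\rho$, where $\rho_A=\min_A\rho$. Since $\operatorname{curl}\mathbf S=\rho\nabla^2u+O(1)$, the first term integrates to $2\rho_AI+O(\sqrt I)$. For the second term,

$$
\int n\tau^2\le\rho_AI+C\delta\sqrt I/\ell=\rho_AI+o(\sqrt I).
$$

Equations (25) and (26) then force $2\pi(1-\alpha)\rho_A\le4\pi/3$. Letting $\alpha\to0$ and $r_0\to0$ gives $\rho(\mathbf a)\le2/3$, as claimed.

**Step 4: every remaining texture has a net direction.** We find a unit vector $\mathbf e$ such that the mean of $\mathbf e\cdot\nabla u_0$ over every disk $B_s$ is at least $1/2$. By the divergence theorem, this mean equals $(\pi s)^{-1}\oint u_0\cos\vartheta\,d\vartheta$, where $\vartheta$ is the polar angle measured from $\mathbf e$.

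For $u_0=\pm|\mathbf r-\mathbf a|$, take $\mathbf e=\mp\mathbf a/a$ with $a=|\mathbf a|$. After integration by parts the mean is

$$
\frac a\pi\int_0^{2\pi}\frac{\sin^2\vartheta\,d\vartheta}{\sqrt{s^2+a^2-2as\cos\vartheta}}\ge\frac a{\sqrt{s^2+a^2}}\ge\frac12 .
$$

We used Jensen's inequality with weight $\sin^2\vartheta/\pi$, and then Step 3.

Suppose instead that $\nabla u_0$ is locally Lipschitz. Along its integral curves $u_0$ grows at unit rate. Because $u_0$ is 1-Lipschitz, these curves are straight. The curve through the origin is thus a diameter, with direction $\mathbf e$. Setting $u_0(0)=0$, we have $u_0(\pm s\mathbf e)=\pm s$. On $\partial B_s$, at angle $\vartheta\in[0,\pi/2]$ from $\pm\mathbf e$, the Lipschitz bound gives $\pm u_0\ge s-2s\sin(\vartheta/2)$. The mean is therefore at least

$$
\frac4\pi\int_0^{\pi/2}\Big(1-2\sin\frac\vartheta2\Big)\cos\vartheta\,d\vartheta=\frac{4(7-4\sqrt2)}{3\pi}>\frac12 .
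$$

The weight $F(\rho)$ decreases radially, so it is a positive superposition of indicator functions of the disks $B_s$. Hence $\int F\,\mathbf e\cdot\nabla u_0\ge\frac12\int F$. Equation (24) gives $\lim|\mathbf d|\ge d_*/2$. Every sequence of ground states has a subsequence of the kind considered, which completes the proof. ∎

By Eq. (24), the upper bound is attained exactly when the limiting texture is uniform. Numerical work suggests that it is [9], but we have not proved this. Sections IV and V show that the bound is attained once the rotational degeneracy is lifted, even by a perturbation that vanishes with $\varepsilon$.

The screened displacement is nonmonotonic in $\lambda$:

$$
d_*\simeq\frac1{2\lambda}\Big(1-\frac\gamma{3\lambda^2}\Big)\quad(\lambda^2\gg\gamma),\qquad d_*\simeq\frac\lambda\gamma\Big(\ln\frac\gamma{\lambda^2}-1\Big)\quad(\lambda^2\ll\gamma). \tag{27}
$$

Its maximum occurs where $3\eta/(3+\eta)=\ln(1+\eta)$. The difference of the two sides vanishes at $\eta=0$, has derivative of the sign of $3-\eta$, and tends to $-\infty$. There is thus a single positive root, $\eta\approx7.58$, and

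$$
\max_\lambda d_*\approx\frac{0.52}{\sqrt{g_sn_0}}\qquad\text{at}\qquad\lambda\approx0.36\sqrt{g_sn_0}. \tag{28}
$$

At this point the single-particle formula is too large by a factor of about $2.6$.

Equation (13) also shows that $d_*$ increases as $g_sn_0$ decreases, in line with the rise of the displacement with $g_{12}$ reported in Ref. [7]. The miscible-regime parameters used there give $\mu_0/\omega\approx1.8$, which is outside the weak-trap regime, so we make no quantitative comparison.

## IV. Screened phase separation with anisotropic coupling

For $\Omega=0$ and $\lambda_1<\lambda_2$, the band has two minima, at $\mathbf k=(0,\pm\lambda_2)$. They produce opposite dipoles, so we must show that one of them is chosen throughout the cloud. Let $q=1-\lambda_1/\lambda_2$.

**Theorem 3.** Let $\Omega=0$, and let $q>0$ be fixed or, more generally, satisfy $q/(\varepsilon L)\to\infty$. Then every ground state has

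$$
\mathbf d=\pm\frac{\lambda_1}{2\lambda_2^2}\,Z\!\Big(\frac\gamma{\lambda_2^2}\Big)\mathbf e_x+o(1). \tag{29}
$$

*Proof.* Since $K$ is affine in $\lambda_1$,

$$
K=(1-q)\,K\big|_{\lambda_1=\lambda_2}+\frac q2\big[p_x^2+(p_y-\lambda_2\sigma_x)^2\big],
$$

and both terms are nonnegative. Write

$$
\psi=A_+e^{i\lambda_2y/\varepsilon}\chi_++A_-e^{-i\lambda_2y/\varepsilon}\chi_- .
$$

The Lemma then gives $\|\nabla A_\pm\|^2\le CL/q$.

Put $n_\pm=|A_\pm|^2$ and $G=\bar A_+A_-$. We have $S_x=n_+-n_-$, $|S_y|\le2|G|$, and

$$
S_z^2=2|G|^2+2\operatorname{Re}\big(G^2e^{-4i\lambda_2y/\varepsilon}\big).
$$

Integrating the oscillating term by parts gives $2\|G\|^2\le\|S_z\|^2+C\varepsilon\|G\|\sqrt{L/q}$. Hence $\|G\|\le C\delta/\sqrt q\to0$, so the two minima are not occupied at the same place.

Domain walls are excluded by a Modica-Mortola type estimate [19]. On $B_s$, let $Y=(1-n_+/\rho)^2$. Then

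$$
|\nabla Y|\le C|A_+|\,|\rho-n_+|\,\big(1+|\nabla A_+|\big)\le C\big(|n-\rho|+|G|\big)\big(1+|\nabla A_+|\big).
$$

It follows that $\int_{B_s}|\nabla Y|\le C\varepsilon L/q\to0$. By the Poincaré inequality, $Y$ tends to a constant along a subsequence.

Since $n_++n_-\to\rho$ and $n_+n_-\to0$, this constant is $0$ or $1$, and it is the same for all $s<1$. Thus $\mathbf S\to\pm\rho\,\mathbf e_x$ in $L^1$. Theorem 1 now gives Eq. (29). ∎

The single-particle value $\lambda_1/(2\lambda_2^2)$ is therefore reached only as $g_sn_0/\lambda_2^2\to0$. The screening depends on the stronger of the two couplings alone.

## V. Splitting controlled by a linear coupling

Reference [7] proposed splitting the components by slowly removing the linear coupling $\Omega$. We obtain the ground-state displacement along such a ramp. Define $h=\Omega-(\lambda_1^2-\lambda_2^2)_+$, which equals $\Omega$ for Rashba coupling.

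**Theorem 4.** If $h>0$, every ground state has

$$
\mathbf d=\frac{\lambda_1}{2(\lambda_2^2+\Omega)}\,Z\!\Big(\frac\gamma{\lambda_2^2+\Omega}\Big)\mathbf e_x+O\Big(\varepsilon L+\varepsilon\sqrt{L/h}\Big). \tag{30}
$$

The error estimate is uniform as $h\to0$.

*Proof.* The operator $K-h(1+\sigma_x)$ is $K$ with $\Omega$ replaced by $(\lambda_1^2-\lambda_2^2)_+$. It is nonnegative by Eq. (7). Hence $\int(n+S_x)\le C\delta^2/h$.

We have $|S_x+\rho|\le(n+S_x)+|n-\rho|$ and $S_y^2\le2n(n+S_x)$. The Cauchy-Schwarz inequality then gives

$$
\int|\mathbf S+\rho\,\mathbf e_x|\le C\delta\,(1+h^{-1/2}).
$$

Now apply Theorem 1 with $\mathbf m=-\mathbf e_x$. ∎

By Eq. (13), the limiting displacement grows monotonically as $\Omega$ is lowered. For Rashba coupling, any $\Omega\to0$ with $\Omega\gg\varepsilon^2L$ gives $|\mathbf d|\to Z(\gamma/\lambda^2)/(2\lambda)$, the upper bound of Theorem 2. Since $\lambda_1\le\sqrt\Delta$, Eq. (28) also bounds the limiting displacement for all couplings allowed by Eq. (3).

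Theorem 4 also covers $\lambda_2=0$ with $\Omega>\lambda_1^2$, where $d_*=\lambda_1Z(\gamma/\Omega)/(2\Omega)$. A one-dimensional spin-orbit coupling can therefore separate the components. The argument against this in Ref. [7] concerns a coupling along $\sigma_z$, whereas here the spin-orbit and linear couplings lie along $\sigma_y$ and $\sigma_x$.

## VI. Conclusion

We have shown that spin-orbit-coupling-induced phase separation results from a balance among the density gradient, the band splitting and the spin-dependent interaction. In a weak trap this balance gives Eq. (1), which contains the single-particle displacement as its unscreened limit. For anisotropic coupling, or with a linear coupling, the formula is asymptotically exact for every GP ground state. For pure Rashba coupling, all ground states are phase separated and the formula holds within a factor of two. Removing that factor requires a proof that the limiting Rashba texture is uniform, which remains open.

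## References

[1] S. B. Papp, J. M. Pino, and C. E. Wieman, Phys. Rev. Lett. **101**, 040402 (2008).

[2] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[3] Z. Wu *et al.*, Science **354**, 83 (2016).

[4] H. Hu, B. Ramachandhran, H. Pu, and X.-J. Liu, Phys. Rev. Lett. **108**, 010402 (2012).

[5] Y. Zhang, L. Mao, and C. Zhang, Phys. Rev. Lett. **108**, 035302 (2012).

[6] S.-W. Song, Y.-C. Zhang, L. Wen, and H. Wang, J. Phys. B **46**, 145304 (2013).

[7] Z. Gui, Z. Zhang, J. Su, H. Lyu, and Y. Zhang, arXiv:2307.12177.

[8] X.-Q. Xu and J. H. Han, arXiv:1201.3958.

[9] A. Aftalion and P. Mason, arXiv:1304.2178.

[10] A. Sartori, J. Marino, S. Stringari, and A. Recati, arXiv:1503.05000.

[11] W. Bao and Y. Cai, arXiv:1407.5815.

[12] F. Dalfovo, L. Pitaevskii, and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

[13] C.-M. Jian and H. Zhai, Phys. Rev. B **84**, 060508 (2011).

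[14] L. Ambrosio, C. De Lellis, and C. Mantegazza, Calc. Var. Partial Differ. Equ. **9**, 327 (1999).

[15] A. DeSimone, S. Müller, R. V. Kohn, and F. Otto, Proc. R. Soc. Edinburgh A **131**, 833 (2001).

[16] P.-E. Jabin, F. Otto, and B. Perthame, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **1**, 187 (2002).

[17] A. Lorent and G. Peng, arXiv:1610.00237.

[18] R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differ. Equ. **14**, 151 (2002).

[19] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987).
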